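\documentclass[10pt,letterpaper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{cor}{Corollary}[section]
\def\IR{{\mathbb{R}}}
\newcommand{\E}{\varepsilon}
\newcommand{\pOm}{\partial\Omega}
\newcommand{\pt}{\partial_t}

\begin{document}

\title{Type II Touchdown in MEMS Models and Type II Blow-up in other Nonlinear Parabolic Problems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study how the {\it permittivity profile} $f$ affects the singularities of the Dirichlet problem for $u_t-\Delta u=\lambda f(x)F(u)$ on a smooth bounded domain. For the two-dimensional MEMS model, where $F(u)=(1-u)^{-2}$, we show that touchdown need not occur at the self-similar rate $(T-t)^{1/3}$. Any smooth positive profile can be changed near any point, by an amount arbitrarily small in $C^\infty$, so that some smooth solution touches down at that point only, at a prescribed rate faster than every power of $T-t$. This holds on every domain and at every voltage. The same proof gives single-point type II blow-up in dimension three for $F(u)=e^u$ and for $F(u)=(1+u)^p$, $p>5$. All three problems lie below the Joseph--Lundgren threshold.
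\end{abstract}

\section{Introduction}

This paper is concerned with the evolution problem
$$
\left\{\begin{array}{ll} u_t-\Delta u=\lambda f(x)F(u) & \hbox{in }\Omega\times(0,T),\\[1mm]
u=0 & \hbox{on }\pOm\times(0,T),\end{array}\right.\eqno{(E_{\lambda,f})}
$$
where $\Omega\subset\IR^N$ is a smooth bounded domain, $\lambda>0$, and the \emph{permittivity profile} $f$ is smooth and positive on $\overline\Omega$. We treat the following three cases:
\[
\begin{array}{lll}
{\rm (M)} & N=2, & F(u)=(1-u)^{-p},\quad p\ge2;\\
{\rm (G)} & N=3, & F(u)=e^u;\\
{\rm (L)} & N=3, & F(u)=(1+u)^p,\quad p>5.
\end{array}
\]

Case (M) with $p=2$ is the basic model of an electrostatic MEMS device \cite{EGG,GPW,P}. There $u$ is the deflection of a membrane, $1-u$ is the gap to a ground plate, and $\lambda$ measures the voltage. Case (G) is the classical model of thermal explosion. Stable steady states exist only up to an extremal value of $\lambda$, and their largest deflection is called the \emph{pull-in distance}. Cowan and Ghoussoub \cite{CG} studied how this distance depends on the domain and on the profile, for the three types of nonlinearity above. For the MEMS model they showed that it is at least $1/3$ when $f\equiv1$, and that on a disc it has the same value, about $0.445$, for all the profiles $|x|^\alpha$. We ask what the profile can do in the remaining part of the gap, as the membrane moves all the way to the plate.

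A solution becomes singular at time $T$ if $F'(u)$ is unbounded as $t\nearrow T$. One speaks of \emph{touchdown} in case (M), and of \emph{blow-up} otherwise. The singularity is of \emph{type I} if
\[
\sup_{t<T}\ (T-t)\,\|F'(u(t))\|_{L^\infty}<\infty,
\]
and of \emph{type II} if not. For the MEMS model, type I means that the gap is at least a multiple of $(T-t)^{1/3}$. Type I bounds are known in the following situations:
\begin{itemize}
\item The solution increases in time, as it does when it starts from rest, and one stays away from $\pOm$ (Friedman and McLeod \cite{FM}; see Guo \cite{G} and Guo and Souplet \cite{GS} for MEMS with variable profiles).
\item The profile is constant, the domain is a ball, the solution is radial, and the nonlinearity is supercritical but below the Joseph--Lundgren threshold (Matano and Merle \cite{MM} for $u^p$, which covers all $p>5$ when $N=3$; Fila and Pulkkinen \cite{FP} for $e^u$, $3\le N\le9$, with the maximum at the centre).
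\end{itemize}
Type II blow-up for supercritical powers was found by Herrero and Vel\'azquez \cite{HV} above that threshold, which requires $N\ge11$, and in \cite{DLMWZ,DMW} for special exponents in dimensions $N\ge5$. For the critical power in dimension three see \cite{DMWZZ}. Quittner and Souplet \cite{QS} recently obtained, for every supercritical power, type II solutions whose sup norm oscillates in time. We know of no earlier example of type II touchdown for $(E_{\lambda,f})$ in the plane, nor of type II blow-up at an isolated point for $(E_{\lambda,f})$ in cases (G) and (L).

We show that such singularities occur in all three cases, for a set of profiles which is dense in $C^\infty$. Near the singular point our solutions look like a radial steady state whose length scale shrinks to zero at a prescribed rate. In a radial problem this cannot happen. The rescaled steady states cross the singular steady state more and more often \cite{JL}, whereas the number of crossings cannot increase in time. We avoid this obstruction by letting the core of the solution \emph{move} at constant speed. Seen from the core, a fixed ripple $e^{i\xi x_1}$ in the profile is a force which oscillates in time with frequency proportional to $\xi$. A profile which does not depend on time can therefore act as a control.

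Two ideas are borrowed. Gluing a concentrating steady state to an outer solution is the common scheme of \cite{DLMWZ,DMW,DMWZZ,HV}. Producing a singularity by a small, smooth, non-analytic change of the ambient medium is in the spirit of Simon's work \cite{Si} on stable minimal hypersurfaces. Moving singularities were constructed by Sato and Yanagida \cite{SY} in a different range of exponents.

The paper is organized as follows. Section 2 contains the main theorem and the passage to a moving frame. In Section 3 we build an approximate solution whose error vanishes to infinite order at the singular time. Section 4 is the main step. There we solve the linearized problem one time frequency at a time, with the profile as a second unknown. In Section 5 we sum over the frequencies and solve the nonlinear problem.

We use the following notation. Points are written $y=(y_1,y')=r\theta$ with $r=|y|$. We set $D=r\partial_r$, and $B_R$ is the ball of radius $R$ about $0$. We fix a smooth function $0\le\chi\le1$ with $\chi=1$ on $[0,1]$ and $\chi=0$ on $[2,\infty)$, and put $\chi_R(y)=\chi(r/R)$. The $L^2$ norm in space is $\|\cdot\|$, and $A\approx B$ means $C^{-1}B\le A\le CB$. An inequality containing $\pt^j$ or $\eta$ is asserted for every integer $j\ge0$ and every sufficiently small $\eta>0$. Its constant may depend on $j$ and $\eta$, but not on $t$, nor on the quantities $\xi,\tau,g$ introduced later. Since $\eta$ is arbitrary, we replace multiples of $\eta$ by $\eta$ without comment.

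\section{Type II singularities for a dense set of profiles}

Let $\gamma\in C^\infty(\IR)$ be any nondecreasing function which vanishes on $(-\infty,0]$ and is positive on $(0,\infty)$. For example, $\gamma(s)$ may equal $e^{-1/s}$ or $e^{-(\log s)^2}$ for small $s>0$. Let $\mathcal U$ be the radial solution of $-\Delta\mathcal U=F(\mathcal U)/F'(0)$ in $\IR^N$ with $\mathcal U(0)=0$, and set $V=F'(\mathcal U)/F'(0)$. Our main result is the following.

\begin{thm}\label{main}
Assume {\rm (M)}, {\rm (G)} or {\rm (L)}. Let $\Omega$ be a smooth bounded domain, $\lambda>0$, $x_0\in\Omega$, and let $f_0\in C^\infty(\overline\Omega)$ be positive. Then every $C^\infty$ neighbourhood of $f_0$ contains a positive profile $f$, equal to $f_0$ at $x_0$ and outside any given neighbourhood of $x_0$, with the following property. There are $T>0$, $\mathbf v\in\IR^N$ and a nonnegative solution $u\in C^\infty(\overline\Omega\times[0,T))$ of $(E_{\lambda,f})$ such that
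\begin{equation}\label{profile}
F'(u(x,t))\approx\rho^{-2}\qquad\hbox{and}\qquad
\lambda f(x)F'(u(x,t))=\frac1{\E^2}V\Big(\frac{x-x(t)}{\E}\Big)\big(1+O(\rho^{1/2})\big)
\end{equation}
in $\overline\Omega\times[0,T)$, where $\E=\gamma(T-t)$, $x(t)=x_0-(T-t)\mathbf v$ and $\rho^2=|x-x(t)|^2+\E^2$. In particular $x_0$ is the only singular point,
\begin{equation}\label{rate}
\|\lambda fF'(u(t))\|_{L^\infty}\sim\gamma(T-t)^{-2}\qquad\hbox{as }t\nearrow T,
\end{equation}
and the singularity is of type II.
\end{thm}

We shall see that $V$ is radially decreasing, with $V(0)=1$ and $r^2V\to\Lambda$, where $\Lambda$ is given in (\ref{numbers}). For the individual nonlinearities, the theorem therefore reads as follows.

\begin{cor}
Let $\lambda_0=\lambda f_0(x_0)$. As $t\nearrow T$ and as $x\to x_0$, the solution of Theorem \ref{main} satisfies:
\begin{enumerate}
\item If $N=2$ and $F(u)=(1-u)^{-2}$, then
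\[
\min_\Omega\,(1-u(t))\sim(2\lambda_0)^{1/3}\gamma(T-t)^{2/3},\qquad 1-u(x,T)\sim\big(\tfrac94\lambda_0\big)^{1/3}|x-x_0|^{2/3}.
\]
\item If $N=3$ and $F(u)=e^u$, then
\[
\lambda_0\,e^{\max u(t)}\sim\gamma(T-t)^{-2},\qquad \lambda_0\,e^{u(x,T)}\sim2|x-x_0|^{-2}.
\]
\item If $N=3$ and $F(u)=(1+u)^p$ with $p>5$, then
\[
p\lambda_0\|u(t)\|_{L^\infty}^{p-1}\sim\gamma(T-t)^{-2},\qquad \lambda_0\,u(x,T)^{p-1}\sim\tfrac{2(p-3)}{(p-1)^2}|x-x_0|^{-2}.
\]
\end{enumerate}
\end{cor}

\begin{remark}\rm
Take for $\Omega$ a ball and $f_0\equiv1$. The theorem shows that type I results such as those of \cite{FP,MM} cannot be extended to all solutions and to all profiles in a $C^\infty$ neighbourhood of a constant. It does not decide whether nonradial type II singularities occur for $f\equiv1$ itself, or for analytic profiles. The initial value is produced by the construction, and no stability is claimed.
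\end{remark}

The rest of the paper proves Theorem \ref{main}. We start with a change of variables. After a translation and a parabolic dilation, which preserves the assumptions on $\gamma$, we may suppose that $x_0=0$, and that $\overline B_9$ lies in $\Omega$ and in the given neighbourhood of $x_0$. We absorb $\lambda$ into $f_0$ and place the singular time at $0$. From now on $t\in I=(-t_0,0)$, with $t_0<1$ small, and
\[
\E=\E(t)=\gamma(-t),\qquad\rho=(r^2+\E^2)^{1/2}.
\]
The maximum of $\E$ on $[t,\infty)$ is $\E(t)$, so the Landau--Kolmogorov inequality on this half-line gives $|\pt^j\E|\le C\E^{1-\eta}$. Hence, on functions of $\E$,
\begin{equation}\label{dt}
\pt^j=\sum_{l=1}^jO(\E^{-\eta})(\E\partial_\E)^l\qquad(j\ge1).
\end{equation}

We look for $f=f_0(1+\beta)$ with $\beta=\beta(x)$. Let $X_t(y)=y+t\chi_4(y)e_1$, which is a diffeomorphism of $\overline\Omega$. At $x=X_t(y)$, define $w(y,t)$ by the following table, which also defines $G$ and $m$:
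\[
\begin{array}{llll}
{\rm (M)} & w=f_0^{m/2}(1-u), & G(w)=-w^{-p}, & m=-2/(p+1);\\
{\rm (G)} & w=u+\log f_0, & G(w)=e^w, & m=0;\\
{\rm (L)} & w=f_0^{m/2}(1+u), & G(w)=w^p, & m=2/(p-1).
\end{array}
\]
Then $G'(w)=f_0F'(u)$, and the equation becomes
\begin{equation}\label{eqw}
\mathcal M(w):=w_t-A_tw-c(y,t)-G(w)=\beta(X_t(y))\,G(w).
\end{equation}
Here $A_t$ is a uniformly elliptic linear operator whose principal part is $\Delta$ in $B_4$. Its coefficients and the function $c$ are real and smooth on $\overline\Omega\times[-t_0,t_0]$, and $c=0$ except in case (G). We shall use the numbers
\begin{equation}\label{numbers}
\mu=m+2-\frac N2\in\Big[\frac13,1\Big),\qquad\omega=\sqrt{N-1-\mu^2}>0,\qquad\Lambda=(m+2)(N-2-m),
\end{equation}
and the fact that $m\ge-2/3$.

Next we recall the radial solutions of $\Delta U+G(U)=0$; compare \cite{JL}. The singular solution $U_0$ is a multiple of $r^{-m}$ (resp., $\log(2/r^2)$ in case (G)). It satisfies $G(U_0)=c_1r^{-m-2}$ with $c_1\ne0$, and $G'(U_0)=\Lambda r^{-2}$. Let $U$ be the smooth radial solution with $G'(U(0))=1$, so that $G'(U)=V$. As a function of $\log r$, the quantity $z=r^mU$ (resp., $z=U+2\log r$) solves
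\[
\ddot z+2(1-\mu)\dot z+P'(z)=0,\qquad P'(z)=G(z)-m(N-2-m)z\quad(\hbox{resp., }e^z-2).
\]
The energy $\frac12\dot z^2+P(z)$ decreases. In cases (M) and (G), $P$ is proper and has one critical point. In case (L), with $P(0)=0$, the energy is negative, which keeps $z$ positive and prevents it from tending to $0$. Thus $z$ tends to the equilibrium corresponding to $U_0$, whose characteristic exponents are $-(1-\mu)\pm i\omega$. Writing $q=\Lambda-r^2V$, we obtain for all $l$
\begin{equation}\label{asym}
r^m|D^l(U-U_0)|+|D^lq|\le C_l\,r^{\mu-1}\qquad(r\ge1).
\end{equation}
The identity $r^{N-1}U'=-\int_0^rG(U)s^{N-1}ds$ shows that $V$ is decreasing and that $|U'|\approx r(1+r)^{-m-2}$.

Set $U_\E=\E^{-m}U(y/\E)$ (resp., $U(y/\E)-2\log\E$), $V_\E=G'(U_\E)=\E^{-2}V(y/\E)$ and $Z=|U_\E'|$. From (\ref{dt}) and (\ref{asym}) we get, on all of $\IR^N$,
\begin{equation}\label{VZ}
\begin{array}{c}
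V_\E\approx\rho^m|G(U_\E)|\approx\rho^{-2},\qquad
|\pt^jV_\E|+\rho^m|\pt^jG(U_\E)|\le C\rho^{-2-\eta}\quad(j\ge1),\\[1mm]
Z\approx r\rho^{-m-2},\qquad|\pt^jZ|\le C\E^{-\eta}Z.
\end{array}
\end{equation}

\section{Construction of an approximate solution}

In this section the profile is left unchanged.

\begin{prop}\label{approx}
If $t_0$ is small, there is $w_0\in C^\infty(\overline\Omega\times I)$ such that, for every $k$,
\begin{equation}\label{w0}
|\pt^j(w_0-U_\E)|\le C\rho^{1-m-\eta},\qquad|\pt^j\mathcal M(w_0)|\le C_k|t|^k\rho^{-m-1-\eta}.
\end{equation}
Moreover $G'(w_0)\approx\rho^{-2}$, and the function $u_0$ corresponding to $w_0$ vanishes on $\pOm$ and satisfies $u_0\ge C^{-1}{\rm dist}(\cdot,\pOm)$.
\end{prop}

\begin{proof}
We first construct an approximate solution which is singular at $y=0$ for all $t$. Consider formal series
\[
U_0+\sum_{k\ge1}r^{k-m}\psi_k(t,\theta,\log r),
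\]
where $\psi_k$ is a polynomial in $\theta$ and $\log r$, with coefficients smooth on $[-t_0,t_0]$. Expand $G$ about $U_0$, and expand $c$ and the coefficients of $A_t$ about $y=0$. At order $r^{k-m-2}$, the equation $\mathcal M=0$ prescribes $(\Delta+\Lambda r^{-2})(r^{k-m}\psi_k)$ in terms of $\psi_1,\dots,\psi_{k-1}$. On each spherical harmonic this is an ODE in $\log r$ with constant coefficients and a polynomial right-hand side, so it has a polynomial solution. Borel's lemma gives a function which has this expansion, together with all its derivatives.

Near $\pOm$ the map $X_t$ is the identity. There we solve $-\Delta u=f_0F(u)$ to infinite order along $\pOm$, with $u=0$ and inner normal derivative $1$. We join these two pieces to the constant $u=1/2$ by a partition of unity. This gives a function $\tilde w$ such that $\mathcal M(\tilde w)$ is a smooth function of $t$ with values in the Fr\'echet space $\mathcal S$ of smooth functions on $\overline\Omega$ which are flat on $\{0\}\cup\pOm$.

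All derivatives of $G^{(l)}(\tilde w)$ grow at most like powers of $1/r$, so they are multipliers of $\mathcal S$. We can therefore determine $\varphi_k\in\mathcal S$ recursively so that $\tilde w+\sum_{k\ge1}t^k\varphi_k$ solves $\mathcal M=0$ as a formal series in $t$. Apply Borel's lemma in $\mathcal S$, and decrease $t_0$. We obtain $w_*=U_0+\psi$ such that
\[
|\pt^j\nabla^l\psi|\le C_l\,r^{1-m-l-\eta},\qquad|\pt^j\mathcal M(w_*)|\le C_k|t|^k,\qquad G'(w_*)\approx r^{-2}.
\]
The corresponding $u_*$ vanishes on $\pOm$ and is bounded below by a multiple of ${\rm dist}(\cdot,\pOm)$.

We now insert the smooth core. Let $Y=U_\E-U_0$ and
\[
w_0=w_*+\chi_1Y-\chi_\E\psi=U_\E+(1-\chi_\E)\psi-(1-\chi_1)Y .
\]
By (\ref{dt}) and (\ref{asym}), for $r\ge\E$,
\[
|\pt^j\nabla^lY|\le C_l\,\E^{-\eta}(\E/r)^{1-\mu}r^{-m-l},
\]
and the factor $\E^{-\eta}$ is not needed when $j=0$. This gives the first estimate in (\ref{w0}). To obtain the last sentence of the proposition, compare $w_0$ with $U_\E$ where $r$ is small and with $w_*$ elsewhere.

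For $r\le2\E$, the equation of $U_\E$ gives $|\pt^j\mathcal M(w_0)|\le C\E^{-m-1-\eta}$. For $2\E\le r\le1$, we have
\[
\mathcal M(w_0)-\mathcal M(w_*)=Y_t-(A_t-\Delta)Y-\psi Y\int_0^1\!\!\int_0^1G''(U_0+s\psi+s'Y)\,ds\,ds'.
\]
For $r\ge1$, this difference and its time derivatives are $O(\E^{1-\mu-\eta})$. Altogether,
\[
|\pt^j\mathcal M(w_0)|\le C\E^{-\eta}(\E/\rho)^{1-\mu}\rho^{-m-1-\eta}+C_k|t|^k\le C\E^{\eta}\rho^{-m-1-3\eta}+C_k|t|^k .
\]
Since $\E^\eta=O(|t|^k)$ for every $k$, the proof is complete.
\end{proof}

\section{Estimates for the linearized problem}

Fix numbers $a,\sigma,\kappa$ such that
\begin{equation}\label{par}
\mu<a<1,\qquad\frac{1+a}2<\sigma<\mu+\kappa<1 .
\end{equation}
Then $\sigma>2/3$, $\sigma+a>1$, $0<\kappa<2/3$ and $1+\kappa<\sqrt{N+1}$.

\subsection{Estimates on the whole space}

For a large frequency $\xi$, set
\[
d=\xi^{-1/2},\qquad\ell=\min\{\rho,d\},\qquad L=-\Delta-V_\E,\qquad R=(i\xi+L)^{-1}.
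\]
For each $t\in I$, the operator $L$ is self-adjoint with domain $H^2(\IR^N)$. Thus $R$ is well defined, depends smoothly on $t$, and satisfies $\|Rh\|\le\xi^{-1}\|h\|$. This bound gives too little control near the core as $\E\to0$. The next result improves it by means of a term which will come from the profile.

\begin{prop}\label{model}
There are $\xi_0,\delta>0$ and a finite-dimensional space $\mathcal B\subset C_c^\infty(\IR^{N-1}\setminus\{0\};\mathbb C)$ with the following property. For $\xi\ge\xi_0$ and $g\in L^2$ supported in $\overline B_2$, there is a smooth map $b:I\to\mathcal B$, depending linearly on $g$, such that $b$ and
\[
H=G(U_\E)\,e^{i\xi y_1}\,b(t)(\xi y'),\qquad\phi=R(g+H)
\]
satisfy, for $\alpha\in\{0,\kappa\}$,
\begin{align}
|\pt^jb|&\le C\xi^{\frac12-\mu+\eta}\|g\|,\label{m1}\\
\|\ell^{\sigma-2}\pt^j\phi\|+\|\nabla\pt^j\phi\|&\le C\xi^{-\delta}\|g\|,\label{m2}\\
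\|\ell^{\eta-\alpha-2}\pt^j\phi\|+\|\ell^{\eta-\alpha}\Delta\pt^j\phi\|&\le C\xi^3\|r^{-\alpha}g\|.\label{m3}
\end{align}
\end{prop}

The proof requires five lemmas. Let $\Pi$ be the projection on spherical harmonics of degree at most $1$, and let $\Pi^\perp=1-\Pi$. Both commute with $R$ and with radial weights. If $\Theta$ is a spherical harmonic of degree $n\in\{0,1\}$, and
\[
\phi=r^{1-N/2}\hat\phi(r)\Theta,\qquad h=r^{-1-N/2}\hat h(r)\Theta,
\]
then the equation $(i\xi+L)\phi=h$ reads
\begin{equation}\label{ode}
-D^2\hat\phi+\big(\mu_n^2+q(r/\E)+i\xi r^2\big)\hat\phi=\hat h,\qquad\mu_0=i\omega,\quad\mu_1=\mu .
\end{equation}
We shall often use the following consequences of Leibniz' rule and (\ref{VZ}): if $\phi=Rh$, then
\begin{equation}\label{leib}
\pt^j\phi=R\Big(\pt^jh+\sum_{l=1}^j\binom jl\,\pt^lV_\E\,\pt^{j-l}\phi\Big),\qquad|\pt^lV_\E|\le C\ell^{-2-\eta}.
\end{equation}
The harmonics of degree at least $2$ need no help from the profile.

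\begin{lemma}\label{high}
Let $0<\nu'<\nu<\sqrt{N+1}$, and let $h=h(t)$ be a smooth family in $L^2$ with $\Pi h=0$. Then
\begin{equation}\label{good}
\|\ell^{-1-\nu'}\pt^j(Rh)\|\le C\max_{l\le j}\|\ell^{1-\nu}\pt^lh\|.
\end{equation}
\end{lemma}

\begin{proof}
Since $L(\nabla U_\E)=0$, the radial operator induced by $L$ in degree $1$ has the positive solution $Z$, and is therefore nonnegative. The spherical eigenvalues in degrees $1$ and $2$ are $N-1$ and $2N$. Hence
\[
Q(v):=\int|\nabla v|^2-V_\E|v|^2\ge(N+1)\|v/r\|^2\qquad\hbox{if $v\in H^1$ and $\Pi v=0$}.
\]
Let $\phi=Rh$, $v=\ell^{-\nu}\phi$ and $J=\int\ell^{-2\nu}|h\phi|$. Multiply the equation by $\ell^{-2\nu}\bar\phi$, and note that $|\nabla\ell|\le\ell/r$. The real and imaginary parts give
\[
Q(v)-\nu^2\|v/r\|^2\le J,\qquad\xi\|v\|^2\le J+2\nu\|\nabla v\|\,\|v/r\|.
\]
As $V_\E\le Cr^{-2}$, it follows that $\|v/r\|^2+\|\nabla v\|^2+\xi\|v\|^2\le CJ$. Since $\ell^{-2}\le r^{-2}+\xi$, we obtain $\|\ell^{-1-\nu}\phi\|\le C\|\ell^{1-\nu}h\|$. Now use (\ref{leib}) and induction on $j$, lowering $\nu$ by $\eta$ at each step.
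\end{proof}

Neither do the frequencies which are at least of order $1/\E$.

\begin{lemma}\label{fast}
Fix $c_0\in(0,1)$, and let $g\in L^2$ be independent of $t$. At all times at which $\E\xi\ge c_0$,
\[
\|\ell^{a-1}\pt^j(Rg)\|\le C\xi^\eta d^{1+a}\|g\|.
\]
\end{lemma}

\begin{proof}
At these times $\ell\ge c_0/\xi$. For $\Pi^\perp g$, apply Lemma \ref{high} with $\nu=1$. It remains to treat degrees $1$ and $0$.

\emph{Degree $1$.} Write $g=g_1(r)\Theta$ and $Rg=Z(r)v(r)\Theta$, and let
\[
E(\zeta)=\int_0^\infty Z^2\big(|\zeta'|^2+\xi|\zeta|^2\big)r^{N-1}dr .
\]
By Hardy's inequality, $E(\zeta)<\infty$ if and only if $Z\zeta\Theta\in H^1$, and this condition does not depend on $t$. For all such $\zeta$,
\[
\int_0^\infty Z^2\big(v'\bar\zeta'+i\xi v\bar\zeta\big)r^{N-1}dr=\int_0^\infty g_1Z\bar\zeta\,r^{N-1}dr .
\]
Differentiate $j$ times in $t$, and then take $\zeta=\pt^jv$. Since $|\pt^lZ|\le C\xi^\eta Z$, induction gives $E(\pt^jv)^{1/2}\le C\xi^\eta d\|g\|$. It is thus enough to prove that
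\[
\|\ell^{a-1}Z\zeta\|\le Cd^aE(\zeta)^{1/2}.
\]
On $r\ge d$ this is obvious. The function $\hat Z=r^{N/2-1}Z\approx r^{-\mu}(r/\rho)^{m+2}$ satisfies $\hat Z(r)\le C(s/r)^\mu\hat Z(s)$ for $r\le s$. So for $r\le d$,
\[
\hat Z(r)|\zeta(r)|\le C\int_r^{2d}(s/r)^\mu\,\hat Z\,|D(\chi_d\zeta)|\,\frac{ds}s\le C(d/r)^\mu E(\zeta)^{1/2}.
\]
The required bound follows, because $\ell\ge r$ there and $a>\mu$.

\emph{Degree $0$.} We claim that for radial $h\in L^2$ and any $\nu,\nu'\in(0,1]$,
\begin{equation}\label{rad}
\|\ell^{\nu'-1}Rh\|\le Cd^{\nu+\nu'}\|\ell^{1-\nu}h\|.
\end{equation}
If $\E\ge d/2$, then $\ell\approx d$ and this is the $L^2$ bound for $R$. Suppose that $\E<d/2$. Let $\phi=Rh$ and
\[
J=d^\nu\|\ell^{1-\nu}h\|+d^{-1}\|\phi\|.
\]
Let $z_1,z_2$ be real solutions of $D^2z=(q-\omega^2)z$ with $z_2Dz_1-z_1Dz_2=1$, where $z_1=O(r^{N/2-1})$ at $0$. Near $0$, the function $z_2$ is $O(|\log r|)$ if $N=2$ and $O(r^{-1/2})$ if $N=3$. By (\ref{asym}), both are asymptotic at infinity to nonzero sinusoids in $\log r$. With $\tilde h=\hat h-i\xi r^2\hat\phi$, variation of constants gives
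\[
\hat\phi(r)=Az_1(r/\E)+z_2(r/\E)\int_0^rz_1(s/\E)\tilde h\,\frac{ds}s-z_1(r/\E)\int_0^rz_2(s/\E)\tilde h\,\frac{ds}s .
\]
For $r\le d$ the last two terms are at most $CJ$, by the Cauchy--Schwarz inequality on $s\le\E$ and on $\E\le s\le d$. On $[d/2,d]$, the mean square of $z_1(r/\E)$ is bounded below, and that of $\hat\phi$ is at most $CJ^2$. Hence $|A|\le CJ$, and $|\hat\phi|\le CJ$ on $(0,d]$. This gives $\|\ell^{\nu'-1}\phi\|\le Cd^{\nu'}J$ for every $\nu'\in(0,1]$. In particular,
\[
d^{-2}\|\phi\|^2\le\int|h\phi|\le Cd^\nu\|\ell^{1-\nu}h\|\,J .
\]
Therefore $J\le Cd^\nu\|\ell^{1-\nu}h\|$, and (\ref{rad}) is proved.

Apply (\ref{rad}) first to $g$ with $\nu=1$, and then to (\ref{leib}) with $\nu=\nu'$. Since $\|\ell^{1-\nu'}\pt^lV_\E\,v\|\le C\xi^{2\nu'+\eta}\|\ell^{\nu'-1}v\|$, induction yields
\[
\|\ell^{\nu'-1}\pt^j(Rg)\|\le C\xi^{j(\nu'+\eta)}d^{1+\nu'}\|g\|.
\]
To conclude, take $\nu'$ arbitrarily small and use $\ell^{a-1}\le d^{a-\nu'}\ell^{\nu'-1}$.
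\end{proof}

At lower frequencies we shall obtain (\ref{good}) for sources with $N+1$ vanishing moments. Let $\mathcal K_n(r)=K_{\mu_n}(e^{i\pi/4}r/d)$ for $n=0,1$, where $K$ is the modified Bessel function. It solves (\ref{ode}) with $q=0$ and $\hat h=0$. We recall from \cite{W} that $K_{\mu_n}(z)\sim(\pi/2z)^{1/2}e^{-z}$ as $z\to\infty$ on this ray, and that as $z\to0$,
\begin{equation}\label{bessel}
2K_{i\omega}(z)=\Gamma(-i\omega)(z/2)^{i\omega}+\Gamma(i\omega)(z/2)^{-i\omega}+o(1),\qquad2K_\mu(z)\sim\Gamma(\mu)(z/2)^{-\mu}.
\end{equation}
On the ray $\arg z=\pi/4$, the two terms in the first formula have constant and \emph{different} moduli. Moreover $\mathcal K_n$ has no zero $r_0>0$. To see this, multiply its equation by $\overline{\mathcal K}_n$, integrate over $(r_0,\infty)$ against $dr/r$, and take the imaginary part. Thus
\begin{equation}\label{size}
|\mathcal K_n(r)|\approx(d/r)^{{\rm Re}\,\mu_n}\quad(r\le d),\qquad|\mathcal K_n(r)|\approx(d/r)^{1/2}e^{-r/(\sqrt2\,d)}\quad(r\ge d).
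\end{equation}

The function $k_n=(1+\upsilon_n)\mathcal K_n$ solves (\ref{ode}) with $\hat h=0$ provided that
\[
\upsilon_n(r)=\int_r^\infty\Big(\int_r^s\frac{\mathcal K_n(s)^2}{\mathcal K_n(s')^2}\,\frac{ds'}{s'}\Big)\,q(s/\E)\,(1+\upsilon_n(s))\,\frac{ds}s .
\]
By (\ref{size}) the inner integral is $O(\log(s/r))$. In view of (\ref{asym}), this equation can be solved by contraction on $r>R_0\E/2$, for a large fixed $R_0$, with $|\upsilon_n|\le1/2$. Differentiating it and using (\ref{dt}), we find
\begin{equation}\label{jost}
|(\E\partial_\E)^l\upsilon_n|\le C_l(\E/r)^{1-\mu}\quad(l\ge0),\qquad|\pt^j(k_n^{\pm1})|\le C\ell^{-\eta}|k_n^{\pm1}|.
\end{equation}
For $h\in L^2$ vanishing in $B_{R_0\E}$, define the moments $M(h)\in\mathbb C^{N+1}$ by
\[
M_0(h)=\int h\,r^{1-N/2}k_0\,dy,\qquad M_l(h)=\int h\,r^{1-N/2}k_1\theta_l\,dy\quad(1\le l\le N).
\]

\begin{lemma}\label{moments}
On a subinterval of $I$, let $h(t)$ be a smooth family in $L^2$ such that $h=0$ in $B_{R_0\E}$ and $M(h)=0$. Then (\ref{good}) holds for $\mu<\nu'<\nu<\sqrt{N+1}$.
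\end{lemma}

\begin{proof}
By Lemma \ref{high}, we need only consider one harmonic of degree $n\le1$. Write $k=k_n$ and set
\[
P(r)=\frac1{k(r)}\int_0^rk\hat h\,\frac{ds}s=-\frac1{k(r)}\int_r^\infty k\hat h\,\frac{ds}s,\qquad\hat\phi(r)=-k(r)\int_0^r\frac Pk\,\frac{ds}s .
\]
The two expressions for $P$ agree because $M(h)=0$. The function $\hat\phi$ solves (\ref{ode}) and vanishes for $r\le R_0\E$. For $r\ge R_0\E$ we have $\ell\approx\min\{r,d\}$, and (\ref{size}) gives
\[
|k(s)|\le C(r/s)^\mu|k(r)|\quad(s\le r\le d),\qquad|k(r)|\le Ce^{-(r-s)/(2d)}|k(s)|\quad(s\le r).
\]
Use the first expression for $P$ when $r\le d$, and the second when $r\ge d$. Young's convolution inequality, in the variable $\log r$ below $d$ and in the variable $r$ above $d$, gives for $\nu>\mu$
\[
\|\ell^{-1-\nu}r\hat\phi\|_{L^2(dr/r)}\le C\|\ell^{-\nu}P\|_{L^2(dr/r)}\le C\|\ell^{1-\nu}r^{-1}\hat h\|_{L^2(dr/r)}.
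\]
That is, $\|\ell^{-1-\nu}\phi\|\le C\|\ell^{1-\nu}h\|$. In particular $\phi\in L^2$, so $\phi=Rh$. The formulas can be differentiated in $t$, and each $\pt^l(k\hat h)$ again has integral zero. By (\ref{jost}), a derivative falling on $k^{\pm1}$ costs a factor $\ell^{-\eta}$. This proves (\ref{good}).
\end{proof}

The part of a source which lies in the core can be removed locally.

\begin{lemma}\label{core}
Let $g\in L^2$ be independent of $t$, and consider times at which $4R_0\E<d$. There is $\phi^\flat(t)\in H^2$, linear in $g$ and supported in $\overline B_{4R_0\E}$, such that $g^\sharp=\Pi g-(i\xi+L)\phi^\flat$ vanishes in $B_{R_0\E}$ and
\[
\E^{-2}\|\pt^j\phi^\flat\|+\|\pt^j(g^\sharp-\Pi g)\|\le C\E^{-\eta}\|g\|_{L^2(B_{2R_0\E})}.
\]
\end{lemma}

\begin{proof}
Consider one harmonic of degree $n\le1$. In the variable $x=r/\E\in(0,4R_0]$, equation (\ref{ode}) has a regular singular point at $0$, with exponents $\pm(n+\frac N2-1)$. It depends analytically on the parameter $\xi\E^2\in[0,1]$. Let $z_1,z_2$ be a Frobenius basis, with $z_1$ regular and $z_2Dz_1-z_1Dz_2=1$. Set
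\[
\hat\phi^\flat(r)=\chi_{2R_0\E}(r)\int_0^\infty z_1\Big(\frac{\min\{r,s\}}\E\Big)z_2\Big(\frac{\max\{r,s\}}\E\Big)\chi_{R_0\E}(s)\,\hat g(s)\,\frac{ds}s .
\]
The kernel, and its images under powers of $\E\partial_\E$, are $O(1+|\log(s/\E)|)$. Hence
\[
|(\E\partial_\E)^l\hat\phi^\flat|\le C_l\,\E\,\|g\|_{L^2(B_{2R_0\E})}.
\]
This bound also excludes a singular mass at the origin. Thus $(i\xi+L)\phi^\flat$ equals $\chi_{R_0\E}\Pi g$ plus a commutator supported in $2R_0\E\le r\le4R_0\E$. On that annulus the integral is a multiple of $z_2(r/\E)$, with a coefficient obeying the same bounds. The estimates now follow from (\ref{dt}).
\end{proof}

The last lemma says that ripples in the profile can produce any moments.

\begin{lemma}\label{control}
There are $c_0\in(0,1)$, $\xi_0>0$ and a space $\mathcal B\subset C_c^\infty(\IR^{N-1}\setminus\{0\};\mathbb C)$ of dimension $N+1$ such that the following holds when $\xi\ge\xi_0$ and $\E\xi<3c_0$. For $b\in\mathcal B$, the function $H_b=G(U_\E)e^{i\xi y_1}b(\xi y')$ vanishes in $B_{R_0\E}$. The map $\mathcal A:b\mapsto M(H_b)$ is invertible, and
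\[
|\pt^j\mathcal A^{-1}|\le C\xi^{1-\mu+\eta}.
\]
\end{lemma}

\begin{proof}
On $C_c^\infty(\IR^{N-1}\setminus\{0\};\mathbb C)$, consider the $N+2$ functionals
\[
\Psi_\pm(b)=\int|y|^{1-N-\mu\pm i\omega}e^{iy_1}b(y')\,dy,\qquad\Psi_l(b)=\int y_l|y|^{-N-2\mu}e^{iy_1}b(y')\,dy\quad(1\le l\le N).
\]
The integrals converge absolutely. We claim that the functionals are linearly independent. Their densities are computed from Basset's formula \cite{W},
\[
\int_\IR\frac{e^{is}\,ds}{(s^2+x^2)^{\varsigma+1/2}}=\frac{2\sqrt\pi}{\Gamma(\varsigma+\frac12)}(2x)^{-\varsigma}K_\varsigma(x)\qquad(x>0,\ {\rm Re}\,\varsigma>-\tfrac12).
\]
The density of $\Psi_\pm$ is radial, with $2\varsigma=N-2+\mu\mp i\omega$. As $y'\to0$, it is asymptotic to a nonzero multiple of $|y'|^{2-N-\mu\pm i\omega}$. For $\Psi_1$ we first integrate by parts in $y_1$. Its density is radial and nonzero, with $2\varsigma=N-3+2\mu$, and it is $o(|y'|^{2-N-\mu})$ because $0<\mu<1$. For $l\ge2$, the density of $\Psi_l$ is $y_l$ times a positive radial function. This proves the claim. We can therefore choose $\mathcal B\subset\ker\Psi_-$ so that $(\Psi_+,\Psi_1,\dots,\Psi_N):\mathcal B\to\mathbb C^{N+1}$ is an isomorphism.

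The functions $H_b$, $b\in\mathcal B$, are supported in a set
\[
T_\xi=\{y:\ C^{-1}\le\xi|y'|\le C\},
\]
which does not meet $B_{R_0\E}$ if $c_0$ is small. On $T_\xi$, (\ref{asym}) and (\ref{jost}) give
\[
G(U_\E)k_n=c_1r^{-m-2}\mathcal K_n\big(1+O((\E\xi)^{1-\mu})\big),
\]
and the error keeps this bound under powers of $\E\partial_\E$. In the integrals defining $M(H_b)$, replace $y$ by $y/\xi$, and put $\zeta=e^{i\pi/4}\xi^{-1/2}$. Using (\ref{bessel}), (\ref{size}), dominated convergence and $\Psi_-(b)=0$, we get
\begin{align*}
\xi^{1-\mu}(\zeta/2)^{-i\omega}M_0(H_b)&=\tfrac12c_1\Gamma(-i\omega)\Psi_+(b)+\big(o(1)+O(c_0^{1-\mu})\big)|b|,\\
\xi^{1-\mu}(\zeta/2)^{\mu}M_l(H_b)&=\tfrac12c_1\Gamma(\mu)\Psi_l(b)+\big(o(1)+O(c_0^{1-\mu})\big)|b|,
\end{align*}
where $o(1)\to0$ as $\xi\to\infty$. For $c_0$ small and $\xi_0$ large, the map defined by the left-hand sides has a uniformly bounded inverse. Its time derivatives are $O(\E^{-\eta}(\E\xi)^{1-\mu})=O(\xi^\eta)$. Since $\zeta^{-i\omega}$ and $\zeta^\mu$ are bounded, the lemma follows.
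\end{proof}

\noindent{\bf Proof of Proposition \ref{model}:} Take $c_0$ and $\mathcal B$ from Lemma \ref{control}, and $\xi_0$ large. Since $m\ge-2/3$, scaling gives
\begin{equation}\label{tube}
\|r^{s-m-2}\|_{L^2(T_\xi)}=C_s\,\xi^{\mu-s}<\infty\qquad(0\le s\le\tfrac23).
\end{equation}

Suppose first that $\E\xi<3c_0$. By (\ref{size}), $|M(h)|\le Cd^\nu\|\ell^{1-\nu}h\|$ for $\mu<\nu\le1$, even with absolute values inside the integrals. Lemma \ref{core} and (\ref{jost}) then give $|\pt^jM(g^\sharp)|\le Cd^{1-\eta}\|g\|$. Choose
\[
b=-\mathcal A^{-1}M(g^\sharp).
\]
Then (\ref{m1}) holds. On $T_\xi$ we have $C^{-1}\xi^{-1}\le\ell\le Cr$, so (\ref{VZ}) and (\ref{tube}) imply
\begin{equation}\label{H}
\|\ell^s\pt^jH\|\le C\xi^{\frac12-s+\eta}\|g\|\qquad(s\le\tfrac23).
\end{equation}
Now $\phi=R\Pi^\perp g+\phi^\flat+R(g^\sharp+H)$, and $M(g^\sharp+H)=0$. Lemmas \ref{high}, \ref{moments} and \ref{core} give, for $\mu<\nu'<\nu<\sqrt{N+1}$,
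\[
\|\ell^{-1-\nu'}\pt^j\phi\|\le C\|\ell^{1-\nu}g\|+C\xi^{\nu-\frac12+\eta}\|g\|.
\]
With $\nu=1+\alpha$, this bounds the first term of (\ref{m3}). With $\nu'=a$ and $\nu=a+\eta$, it gives
\[
\|\ell^{\sigma-2}\pt^j\phi\|\le Cd^{\sigma+a-1}\xi^{a-\frac12+\eta}\|g\|=C\xi^{\frac{a-\sigma}2+\eta}\|g\|.
\]

Suppose next that $\E\xi\ge c_0$, and choose $b=0$. Since $\ell\ge c_0/\xi$, Lemma \ref{fast} bounds the first term of (\ref{m3}), and also gives
\[
\|\ell^{\sigma-2}\pt^j\phi\|\le C\xi^{1+a-\sigma+\eta}d^{1+a}\|g\|=C\xi^{\frac{1+a}2-\sigma+\eta}\|g\|.
\]
By (\ref{par}), the exponent of $\xi$ is negative in both cases.

For general $t$, combine the two choices with the weights $\vartheta=\chi(\E\xi/c_0)$ and $1-\vartheta$. As $|\pt^j\vartheta|\le C\xi^\eta$, we obtain (\ref{m1}), (\ref{H}) and the bounds on the first terms of (\ref{m2}) and (\ref{m3}) on all of $I$. Finally, we have
\[
(i\xi-\Delta)\pt^j\phi=\pt^j(V_\E\phi+g+H).
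\]
Since $\xi\le\ell^{-2}$, this gives the rest of (\ref{m3}). It also gives
\[
\|\nabla\pt^j\phi\|^2\le\|\ell\,\pt^j(V_\E\phi+g+H)\|\;\|\ell^{-1}\pt^j\phi\|\le C\xi^{-\delta}\|g\|^2 ,
\]
which completes (\ref{m2}) after $\delta$ is halved.\hfill$\Box$

\subsection{Estimates on general domains}

We now return to $\Omega$. The linearization of (\ref{eqw}) at $w=w_0$, $\beta=0$ is
\[
\mathcal D(\phi,\beta)=\phi_t-A_t\phi-G'(w_0)\phi-G(w_0)\,\beta\circ X_t .
\]
Let $W=w_0$ in cases (M) and (L), and $W=1$ in case (G). For functions on $\Omega$ we use the norms
\[
|g|_\xi=\|g\|+|\xi|^{-5}\|r^{-\kappa}g\|.
\]

\begin{prop}\label{domain}
There are $\xi_0>0$ and $\delta\in(0,\frac16)$ such that, for $|\xi|\ge\xi_0$, there are linear maps assigning to $g\in L^2(\Omega)$ a function $S_\xi g\in C^\infty(I;H^2\cap H^1_0)$ and a \emph{time-independent} smooth function $\beta_\xi g$ supported in $\overline B_2$, with the following properties.
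\begin{enumerate}
\item $\mathcal D(e^{i\xi t}S_\xi g,\beta_\xi g)=e^{i\xi t}(g+E_\xi g)$, where $|\pt^jE_\xi g|_\xi\le C|\xi|^{-\delta}\|g\|$.
\item If $Z_\xi g$ denotes either $S_\xi g/W$ or $e^{-i\xi t}(\beta_\xi g)\circ X_t$, then
\begin{align}
\|\rho^{\sigma-m-2+\eta}\pt^jZ_\xi g\|&\le C|\xi|^{-\delta}\|g\|,\label{z1}\\
|\pt^jZ_\xi g|&\le C|\xi|^3\rho^{\mu+\alpha-\eta}\|r^{-\alpha}g\|\qquad(\alpha\in\{0,\kappa\}).\label{z2}
\end{align}
\item $\|\beta_\xi g\|_{C^j}\le C|\xi|^{j+1}\|g\|$, and $\|\pt^jS_\xi g\|_{H^2}\le C(t_1)|\xi|^4\|g\|$ for $t\le t_1<0$.
\end{enumerate}
The maps for $-\xi$ are the complex conjugates of those for $\xi$.
\end{prop}

\begin{proof}
Let $\xi\ge\xi_0$, and let $b,H,\phi$ be given by Proposition \ref{model} for the source $\chi_1g$. Apply the interior $H^2$ estimate and the embedding $H^2\subset L^\infty$ on the ball of centre $y$ and radius $\ell(y)/2$. Since $2-\frac N2=\mu-m$, (\ref{m3}) gives
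\begin{equation}\label{sup}
|\pt^j\phi|\le C\xi^3\rho^{\mu-m+\alpha-\eta}\|r^{-\alpha}g\|.
\end{equation}
With $\alpha=0$, (\ref{m3}) also bounds $\pt^j\phi$ in $W^{2,s}(B_4)$ by $C\xi^4\|g\|$, for each $s\in(1,2)$. By the Sobolev and H\"older inequalities, and by (\ref{sup}),
\begin{equation}\label{low}
\big\|r^{-\kappa}\big(|\nabla\pt^j\phi|+\rho^{-1-\eta}|\pt^j\phi|\big)\big\|_{L^2(B_4)}\le C\xi^4\|g\|.
\end{equation}

Next, let $v$ solve $(i\xi-A_t)v=(1-\chi_1)g$ in $\Omega$, with $v=0$ on $\pOm$. The standard resolvent estimate, applied to this equation and to its time derivatives, gives
\[
\xi\|\pt^jv\|+\xi^{1/2}\|\nabla\pt^jv\|+\|\pt^jv\|_{H^2}\le C\|g\|.
\]

Seeley \cite{Se} constructed a linear extension operator from $I$ to $\IR$ which is bounded in every $C^j$ norm. It is given by a series of reflections, so it applies to vector-valued functions. We use it to extend $b$ to $\IR$, preserving (\ref{m1}), and define
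\[
S_\xi g=\chi_2\phi+(1-\chi_{1/2})v,\qquad(\beta_\xi g)(x)=\chi_1(x)\,e^{i\xi x_1}\,b(x_1)(\xi x').
\]
Thus the time variable of $b$ has been replaced by $x_1$. Since $X_t$ is a translation on $B_4$,
\[
C_\xi g:=e^{-i\xi t}(\beta_\xi g)\circ X_t=\chi_1(y+te_1)\,e^{i\xi y_1}\,b(t+y_1)(\xi y').
\]
Part 3 follows from (\ref{m1}) and (\ref{m3}). For $S_\xi g/W$, part 2 follows from (\ref{m2}), (\ref{sup}), the bounds on $v$, and $|\pt^jW^{-1}|\le C\rho^{m-\eta}$. For $C_\xi g$, it follows from (\ref{m1}), from (\ref{tube}) with $s=2/3$, and from the inequality $1\le C\xi\rho$ on $T_\xi$.

For part 1, a direct computation gives
\begin{align*}
E_\xi g={}&\pt S_\xi g-\chi_2\big(A_t-\Delta+G'(w_0)-V_\E\big)\phi-[A_t,\chi_2]\phi\\
&+[A_t,\chi_{1/2}]v-(1-\chi_{1/2})G'(w_0)v+\big(\chi_2H-G(w_0)C_\xi g\big).
\end{align*}
By Proposition \ref{approx},
\[
|\pt^j(G'(w_0)-V_\E)|+\rho^m|\pt^j(G(w_0)-G(U_\E))|\le C\rho^{-1-\eta}.
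\]
The operator $A_t-\Delta$ has order one in $B_4$, and $\rho^{-1-\eta}\le\ell^{\sigma-2}$. So all terms but the last are controlled by (\ref{m2}), (\ref{low}) and the bounds on $v$. In the last term, $\chi_2(y)b(t)-\chi_1(y+te_1)b(t+y_1)$ vanishes at $y=0$. Hence this term and its time derivatives are supported in $T_\xi$ and bounded by
\[
C\xi^{\frac12-\mu+\eta}\,r^{-m-1-\eta}\|g\|.
\]
By (\ref{tube}) with $s=2/3$, their $L^2$ norms are at most $C\xi^{\eta-1/6}\|g\|$. Their weighted norms are at most $C\xi\|g\|$, because
\begin{equation}\label{int}
r^{-\kappa-m-1-\eta}\in L^2(\Omega),
\end{equation}
which follows from $\mu+\kappa<1$.
\end{proof}

\section{Construction of the permittivity profile}

We solve (\ref{eqw}) on $[-\tau,0)$, where $\tau<\min\{t_0/2,1/\xi_0\}$ is small. No initial value is prescribed, so we are free to use only the frequencies $n/\tau$ with $n$ \emph{odd}, all of which are large.

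For $s\ge8$, let $\mathcal X_s$ be the Banach space of sequences $\mathbf g=(g_n)_{n\ \rm odd}$ of functions on $\Omega$ such that
\[
\|\mathbf g\|_s=\sum_n|n|^s|g_n|_{n/\tau}<\infty .
\]
We say that $\mathbf g$ \emph{represents} the function $\sum_ne^{int/\tau}g_n$ on $[-\tau,0)$, and that it is \emph{real} if $g_{-n}=\bar g_n$.

\begin{lemma}\label{odd}
Let $n_0$, $n_1\ne0$ and $k\ge1$ be integers with $|n_0|\le k|n_1|$. Let $\mathcal T:I\to r^\kappa L^2(\Omega)$ have bounded derivatives of all orders. Then $e^{in_0t/\tau}\mathcal T(t)$ is represented by a sequence $\mathbf h$, depending linearly on $\mathcal T$, such that for all $s\ge8$,
\[
\|\mathbf h\|_s\le C_s\,k^s|n_1|^s\max_{j\le s+3}\ \sup_I|\pt^j\mathcal T|_{n_1/\tau}.
\]
\end{lemma}

\begin{proof}
Extend $\mathcal T$ by Seeley's operator. Fix a real $\zeta\in C_c^\infty(-\frac\pi2,\frac\pi2)$ with $\zeta=1$ on $[-1,1]$. The functions $e^{inx}$, $n$ odd, form an orthogonal basis of $L^2(-\frac\pi2,\frac\pi2)$, so we may take
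\begin{equation}\label{coef}
h_n=\frac1\pi\int\zeta(x)\,\mathcal T(\tau x)\,e^{i(n_0-n)x}\,dx .
\end{equation}
Integration by parts bounds $h_n$ by $C_j(1+|n-n_0|)^{-j}\|\mathcal T\|_{C^j}$, in each of the two $L^2$ norms. The weights $|n|^s$ and $\tau^5|n|^{s-5}$ of these norms increase with $|n|$, and $|n|\le(1+|n-n_0|)\,k|n_1|$. Summing over $n$ gives the result.
\end{proof}

\noindent{\bf Proof of Theorem \ref{main}:} For a real sequence $\mathbf g$ with $\|\mathbf g\|_8\le\tau^9$, define the real functions
\[
\phi=\sum_ne^{int/\tau}S_{n/\tau}g_n,\qquad\beta=\sum_n\beta_{n/\tau}g_n,\qquad z=\phi/W .
\]
By (\ref{z2}) and (\ref{par}),
\begin{equation}\label{small}
|z|+|\beta\circ X_t|\le C\tau^{-8}\|\mathbf g\|_8\,\rho^\sigma\le C\tau\rho^\sigma .
\end{equation}
We have $G(w_0+\phi)=G(w_0)\Phi(z)$, where $\Phi(z)=\sum_k\Phi_kz^k$ is $(1+z)^{-p}$, $e^z$ or $(1+z)^p$. In each case $|\Phi_k|\le C2^k$. Equation (\ref{eqw}) for $w=w_0+\phi$ becomes
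\begin{equation}\label{nl}
\mathcal D(\phi,\beta)=-\mathcal M(w_0)+G(w_0)\sum_{k\ge2}\big(\Phi_kz^k+\Phi_{k-1}z^{k-1}\beta\circ X_t\big).
\end{equation}
We represent each of its three terms by a real sequence.

\emph{The error of the approximate solution.} By (\ref{w0}) and (\ref{int}), the extension of $\mathcal M(w_0)$ by zero to $t\ge0$ is smooth with values in $r^\kappa L^2$, and it is flat at $t=0$. Using this extension in (\ref{coef}), we represent $\mathcal M(w_0)$ by a sequence $\mathbf r$ with
\begin{equation}\label{r}
\|\mathbf r\|_s=O(\tau^k)\qquad\hbox{for all $s$ and $k$}.
\end{equation}

\emph{The linear term.} By Proposition \ref{domain} and Lemma \ref{odd}, $\mathcal D(\phi,\beta)$ is represented by $\mathbf g+\mathcal E\mathbf g$, where $\mathcal E$ is linear and
\begin{equation}\label{E}
\|\mathcal E\mathbf g\|_{s+\delta}\le C_s\tau^\delta\|\mathbf g\|_s .
\end{equation}

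\emph{The nonlinear term.} Apart from its coefficient, a monomial of degree $k\ge2$ in (\ref{nl}) is the sum over $n_1,\dots,n_k$ of the functions
\[
e^{i(n_1+\dots+n_k)t/\tau}\,\mathcal T,\qquad\mathcal T=G(w_0)\prod_{l=1}^kZ_{\xi_l}g_{n_l},\qquad\xi_l=n_l/\tau .
\]
Label the factors so that $|n_1|$ is largest, and recall that $|\pt^jG(w_0)|\le C\rho^{-m-2-\eta}$. Estimate the factors with $l\ge2$ by (\ref{z2}) with $\alpha=\kappa$. At least one such factor is present, and it contributes $\rho^{\mu+\kappa-\eta}$.

For the $L^2$ norm of $\pt^j\mathcal T$, we can then apply (\ref{z1}) to the first factor, since $\mu+\kappa>\sigma$. For the weighted norm, we apply (\ref{z2}) with $\alpha=0$ to the first factor. The total power of $\rho$ is then at least $-\frac N2+\mu+\kappa-\eta$, and $r^{-\kappa}\rho^{-N/2+\mu+\kappa-\eta}$ is bounded in $L^2(\Omega)$. The loss $|\xi_1|^3$ is absorbed by the factor $|\xi_1|^{-5}$ in the norm. Therefore
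\[
|\pt^j\mathcal T|_{\xi_1}\le C_jk^jC_0^k\,|\xi_1|^{-\delta}\|g_{n_1}\|\prod_{l\ge2}|\xi_l|^8|g_{n_l}|_{\xi_l}.
\]
Here $C_0$ does not depend on $j$, because at most $j$ factors are differentiated. By Lemma \ref{odd}, the last term of (\ref{nl}) is represented by a series $\mathcal N(\mathbf g)$ of multilinear expressions, with
\begin{equation}\label{N}
\|\mathcal N(\mathbf g)\|_{s+\delta}\le C_s\sum_{k\ge2}k^{C_s}\big(2C_0\tau^{-8}\|\mathbf g\|_8\big)^{k-1}\|\mathbf g\|_s\le C_s'\,\tau\|\mathbf g\|_s .
\end{equation}
The last inequality holds as soon as $4C_0\tau\le1$, a condition which does not depend on $s$. The same multilinear bounds show that $\mathcal N$ has Lipschitz constant at most $C\tau$ on the ball $\|\mathbf g\|_8\le\tau^9$ of $\mathcal X_8$.

It follows that, for small $\tau$, the equation
\[
\mathbf g=-\mathbf r-\mathcal E\mathbf g+\mathcal N(\mathbf g)
\]
has a real solution in this ball, with $\|\mathbf g\|_8\le2\|\mathbf r\|_8$. By (\ref{E}) and (\ref{N}),
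\[
\|\mathbf g\|_{s+\delta}\le\|\mathbf r\|_{s+\delta}+C_s\|\mathbf g\|_s .
\]
Together with (\ref{r}), this shows that $\|\mathbf g\|_s=O(\tau^k)$ for all $s$ and $k$.

By part 3 of Proposition \ref{domain}, $\beta$ is smooth, is supported in $\overline B_2$, and tends to $0$ in $C^\infty$ as $\tau\to0$. Letting $t\to0$ at $y=0$ in (\ref{small}) gives $\beta(0)=0$. So $f=f_0(1+\beta)$ is as required once $\tau$ is small.

By the same part, the series for $\phi$ converges in $C^\infty([-\tau,0);H^2\cap H^1_0)$. Thus $w=w_0+\phi$ solves (\ref{eqw}) with the correct boundary values, and it is smooth on $\overline\Omega\times[-\tau,0)$ by elliptic regularity. Let $u$ be the corresponding solution of $(E_{\lambda,f})$. Near $\pOm$, the functions $\phi$, $\phi_t$ and $\mathcal M(w_0)$ are $O(\tau)$. Hence so is $A_t\phi$, and the boundary gradient estimate gives $|\phi|\le C\tau\,{\rm dist}(\cdot,\pOm)$ there. With (\ref{small}) and the lower bound on $u_0$, this shows that $u\ge0$ for small $\tau$.

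Finally, Proposition \ref{approx} and (\ref{small}) give $G'(w)\approx\rho^{-2}$ and, at $x=X_t(y)$,
\[
fF'(u)=(1+\beta)G'(w)=V_\E(y)\big(1+O(\rho^\sigma)\big).
\]
We have $y=x-te_1$ when $|y|\le4$, while $\rho\approx1$ elsewhere. After a shift of time, with $T=\tau$, this is (\ref{profile}). Since $\max V_\E=\E^{-2}$ and $V_\E\rho^\sigma\le C\E^{\sigma-2}$, we also obtain (\ref{rate}). As $\gamma$ is flat at $0$, the singularity is of type II.\hfill$\Box$

\end{document}
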